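\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\theoremstyle{remark}
\newtheorem{example}[prop]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Rigid elements in Gorenstein Witt rings]
      {Detecting rigid elements in Gorenstein Witt rings via coverings of hyperplanes}
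\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a finitely generated abstract Witt ring which is Gorenstein.
Marshall's Elementary Type Conjecture predicts that $R$ is a group ring over the Witt ring
of a finite or local field.
Fitzgerald proved this in Krull dimension one, reduced dimension zero to the case of socle degree three,
and settled that case for Witt rings of fields.
We settle it for all abstract Witt rings, and so complete the classification.
The proof finds rigid elements by counting. It rests on a sharp inequality for the overlap in a covering of a hyperplane
by subspaces of quaternions.
As a consequence, every finitely generated Gorenstein Witt ring is the Witt ring of a field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1937 Ernst Witt assembled the quadratic forms over a field $F$ into a commutative ring $W(F)$.
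Some thirty years later Albrecht Pfister showed how much of the structure of this ring
is governed by the forms which now carry his name.
It then became clear that a large part of the theory uses only a few formal properties of square classes and quaternion algebras.
These properties were turned into axioms by J.~Kleinstein and A.~Rosenberg \cite{KR} and by M.~Marshall \cite{Marshall},
and the rings which satisfy them are called \emph{abstract Witt rings}.
In 1980 Marshall asked whether every finitely generated abstract Witt ring can be built from the Witt rings of finite and local fields
by taking direct products and group rings. The affirmative answer is known as the Elementary Type Conjecture
(see \cite{survey}). In this paper we prove it for Witt rings which are Gorenstein.

From now on ``Witt ring'' means a finitely generated abstract Witt ring, and fields have characteristic different from $2$.
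A Witt ring $R$ comes with a finite group $G$ of square classes and a fundamental ideal $I$.
Its Krull dimension is zero or one. In dimension zero $R$ is a finite local ring, and it is \emph{Gorenstein}
when the annihilator of $I$ has exactly two elements. The largest $\sigma$ with $I^\sigma\neq0$ is the \emph{socle degree}.
The Gorenstein condition is the ring-theoretic form of the duality which holds over local fields:
in socle degree two it says that there is only one non-split quaternion algebra and that the Hilbert symbol is non-degenerate.

The problem of classifying Gorenstein Witt rings was taken up by R.~Fitzgerald in 1988.
In \cite{Fitz1} he solved it in dimension one, where only the group rings over $\Z$ occur,
and he reduced the problem in dimension zero to socle degree three.
In \cite{Fitz2} he treated socle degree three under the assumption that $R$ is the Witt ring of a field.
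To our knowledge the general case has been open since then. Our main result removes the assumption.

\begin{thmA}
A Witt ring of Krull dimension zero is Gorenstein if and only if it is isomorphic to a group ring $W(K)[E]$,
where $E$ is a finite elementary abelian $2$-group and $K$ is $\C$, a finite field, or a finite extension of $\Q_2$.
\end{thmA}

Group rings are recognized by their rigid elements.
We call $c\in G$ \emph{rigid} if the form $\qf{1,-c}$ represents exactly two elements of $G$.
Theorem~A follows quickly from the next statement, whose proof takes up most of the paper.

\begin{thmB}
Let $R$ be a Gorenstein Witt ring of Krull dimension zero and socle degree at least three.
Then at least half of the elements of $G$ are rigid.
\end{thmB}

Let us compare these theorems with what is known about the Elementary Type Conjecture.
P.~Pstr\k{a}gowski \cite{Pst} has very recently proved its Galois-theoretic version,
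which by \cite{JW} gives the conjecture for all Witt rings \emph{of fields}.
He constructs valuations from a topology on the field, and his argument uses the addition of the field throughout.
It does not apply to abstract Witt rings, which are not known to come from fields.
In the abstract setting the conjecture holds for reduced Witt rings \cite{orderings} and for $|G|\leq 32$ \cite{CM}.
N.~Lorenz and A.~Sch\"onert \cite{LS} verified it by computer for $|G|\leq128$, assuming the Arason--Pfister property $AP_3$.
Theorem~A requires no field, no bound on $|G|$ and no Arason--Pfister property beyond the axioms.
We make no claim about Witt rings which are not Gorenstein.

Our method is combinatorial, in the tradition of Fitzgerald and J.~Yucas \cite{FY}.
In socle degree three, multiplication gives a trilinear form on the $\F_2$-vector space $G$, and quaternions become linear forms on $G$.
A Fourier argument shows that every linear form arises in this way.
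It follows that each square class $u\neq 1$ gives a covering of a hyperplane by subspaces, one for each value of $\qf{1,-u}$.
We prove a sharp lower bound for the overlap in this covering.
When $\qf{1,-u}$ has as few values as possible there is hardly any room for overlap, and this forces $u$ to be rigid.

The plan of the paper is the following.
Section~\ref{sec:prel} collects the facts on Witt rings that we use, together with an elementary inequality.
In Section~\ref{sec:three} we study socle degree three and prove Theorem~B in that case.
In Section~\ref{sec:class} we deduce Theorems~B and~A and draw some consequences.

\section{Preliminaries}\label{sec:prel}

\subsection{Abstract Witt rings}\label{subsec:witt}
An abstract Witt ring is a commutative ring $R$ together with a subgroup $G\subseteq R^\times$ of exponent at most two,
which contains $-1$ and generates $R$ additively.
Writing $I$ for the ideal generated by the elements $a+b$ with $a,b\in G$, one requires the following for elements of $G$:
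\begin{itemize}
\item $a\notin I$, and $a+b\in I^2$ only if $a+b=0$;
\item if $a_1+\dots+a_r=b_1+\dots+b_r$ with $r\geq3$, then there are $a,b,c_3,\dots,c_r\in G$ with
$a_2+\dots+a_r=a+c_3+\dots+c_r$ and $a_1+a=b_1+b$.
\end{itemize}
It is finitely generated when $G$ is finite, as we always assume.

A form is a tuple $\varphi=\qf{a_1,\dots,a_r}$ of elements of $G$, and its class in $R$ is $a_1+\dots+a_r$.
Two forms are isometric if they have the same dimension and the same class.
The set of elements represented by $\varphi$ is denoted by $D(\varphi)$.
The $r$-fold Pfister form $\pf{a_1,\dots,a_r}$ is the product of the forms $\qf{1,-a_i}$. We abbreviate
\[D(a):=D\pf{a}=D\qf{1,-a}.\]
The following statements are proved in \cite[Chs.~2--5]{Marshall}.

\begin{fact}\label{fact:witt}
Let $R$ be a Witt ring.
\begin{enumerate}
\item[(a)] Each element of $R$ is the class of a unique anisotropic form, up to isometry.
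The elements $\pf{a}$ generate $I$ additively, and $a\mapsto\pf{a}$ induces an isomorphism $G\cong I/I^2$.
\item[(b)] $D(\varphi\perp\psi)$ is the union of the sets $D\qf{a,b}$ with $a\in D(\varphi)$ and $b\in D(\psi)$.
\item[(c)] A Pfister form $\pi$ is anisotropic or hyperbolic. The set $D(\pi)$ is a subgroup of $G$, and
$c\in D(\pi)$ if and only if $\pi\pf{c}=0$ in $R$.
\item[(d)] If $\pf{a,b}=\pf{c,d}$, then both are equal to $\pf{a,x}=\pf{c,x}$ for some $x\in G$.
\item[(e)] For $a\neq1$ the ideal $\ann\pf{a}$ is generated by the elements $\pf{x}$ with $x\in D(a)$, and
$R_a:=R/\ann\pf{a}$ is a Witt ring with group $G/D(a)$.
\item[(f)] If $c\neq\pm1$ satisfies $D(c)=\{1,-c\}$ and $D(-c)=\{1,c\}$, then $R$ is isomorphic to a group ring $R_0[C_2]$,
where $R_0$ is a Witt ring and $C_2$ has order two.
\item[(g)] Suppose that $R$ has dimension zero, that there is exactly one non-zero $2$-fold Pfister form,
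and that $D(a)\neq G$ for all $a\neq1$. Then $R\cong W(K)[C_2]$ for a finite field $K$,
or $R\cong W(K)$ for a finite extension $K$ of $\Q_2$.
\end{enumerate}
\end{fact}

By (c), the relation $b\in D(a)$ is symmetric in $a$ and $b$. We use this constantly.

\subsection{Gorenstein Witt rings}\label{subsec:gor}
Let $R$ be a Gorenstein Witt ring of dimension zero and socle degree $\sigma\geq1$.
The ideal $I^\sigma$ is non-zero, lies in $\ann(I)$, and is generated by $\sigma$-fold Pfister forms. Hence
\[\ann(I)=I^\sigma=\{0,\tau\},\]
where $\tau$ is an anisotropic $\sigma$-fold Pfister form.
The next lemma is standard (cf.\ \cite{Fitz1}).

\begin{lem}\label{lem:quotient}
For $a\neq1$ one has $D(a)\neq\{1\}$, and $R_a$ is Gorenstein of socle degree $\sigma-1$.
Moreover $|G|\geq2^\sigma$ and $|G:D(a)|\geq2^{\sigma-1}$.
\end{lem}

\begin{proof}
Since $\tau\in\ann\pf{a}$, Fact~\ref{fact:witt}(e) gives $D(a)\neq\{1\}$.
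The $R$-module $R_a$ is isomorphic to the non-zero ideal $\pf{a}R$, so its socle has two elements.
Multiply $\pf{a}$ by $1$-fold Pfister forms for as long as the product stays non-zero.
One arrives at an anisotropic Pfister form which is killed by $I$. It must be $\tau$, so it is $\sigma$-fold by Fact~\ref{fact:witt}(a).
Thus $\pf{a}I^{\sigma-1}\neq0=\pf{a}I^\sigma$, and $R_a$ has socle degree $\sigma-1$.
The two inequalities follow by induction on $\sigma$.
\end{proof}

\subsection{An elementary inequality}\label{subsec:ineq}
We write $\Ex$ for the average of a function on a finite set.

\begin{lem}\label{lem:ineq}
Let $\Omega$ be a non-empty finite set, and let $X\colon\Omega\to[0,\infty)$ and $\theta\colon\Omega\to[0,1]$ satisfy
\begin{equation}\label{eq:hyp}
\theta(\omega)\leq\Ex_{\omega'\in\Omega}\min\{X(\omega),X(\omega')\}\qquad\text{for all }\omega\in\Omega.
\end{equation}
Then
\[\Ex\,\frac1{1+X}\leq\frac1{1+\Ex\,\theta}.\]
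\end{lem}

\begin{proof}
If $\Ex X>1$, choose $L$ with $\Ex\min\{X,L\}=1$ and replace $X$ by $\min\{X,L\}$.
The right-hand side of \eqref{eq:hyp} is unchanged when $X(\omega)\leq L$ and becomes $1$ otherwise,
while $\Ex(1+X)^{-1}$ does not decrease. So we may assume that $m:=\Ex X\leq1$.

Let $X_1,X_2,X_3$ be independent copies of $X$. Put $g(x)=x/(1+x)$ and
\[\bar g=\Ex\,g(X),\qquad s=\Ex\min\{X_1,X_2\}\geq\Ex\,\theta .\]
It suffices to prove $s(1-\bar g)\leq\bar g$, as this is equivalent to $1-\bar g\leq1/(1+s)$. Consider
\[\Psi(x,y,z)=z\,g(x)+(1-z)\,g(\min\{x,y\})-\min\{x,y\}\,(1-g(z)).\]
Since $m\leq1$ and $g$ is increasing,
\[\Ex\,\Psi(X_1,X_2,X_3)\leq m\bar g+(1-m)\bar g-s(1-\bar g)=\bar g-s(1-\bar g).\]
So it is enough to show that, for $0\leq a\leq b\leq c$, the sum of $\Psi$ over the six orderings of $(a,b,c)$ is non-negative.
This sum equals
\begin{multline*}
(b+c)g(a)+(a+c)g(b)+(a+b)g(c)+2(2-b-c)g(a)+2(1-a)g(b)\\
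-2a\bigl(2-g(b)-g(c)\bigr)-2b\bigl(1-g(a)\bigr).
\end{multline*}
The terms involving $c$ add up to $c\,(g(b)-g(a))+(3a+b)g(c)$, which is non-decreasing in $c$.
At $c=b$ the whole sum is $4a\,(g(b)-g(a))\geq0$.
\end{proof}

\section{Witt rings of socle degree three}\label{sec:three}

In this section $R$ is a Gorenstein Witt ring of dimension zero and socle degree three.
We regard $G$ as an $\F_2$-vector space $V$ of dimension $n$, and we write it additively except inside forms.
For a subspace $U\subseteq V$, let $U^\perp$ be its annihilator in the dual space $V^*$.

\subsection{The trilinear form}\label{subsec:tri}
Identify $I^3=\{0,\tau\}$ with $\F_2$. As $I^4=0$, the product $\pf{a,b,c}$ is a symmetric trilinear form on $V$.
Let $q(a,b)\in V^*$ be the linear form $c\mapsto\pf{a,b,c}$. Then $q$ is symmetric and bilinear, and we put
\[S(a)=\{q(a,b)\mid b\in V\}\subseteq V^*.\]

\begin{lem}\label{lem:dictionary}
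The following hold.
\begin{enumerate}
\item[(a)] $q(a,b)=q(c,d)$ if and only if $\pf{a,b}=\pf{c,d}$.
In particular, $D(a)$ is the kernel of $q(a,\cdot)$, and $S(a)=D(a)^\perp$.
\item[(b)] If $u\in\ker q(a,b)$, then $q(a,b)\in S(x)$ for some $x\in D(u)$.
\item[(c)] $\ker q(x,a)$ is the union of the subspaces $D(x)+D(b)$ with $b\in a+D(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $q(a,b)=q(c,d)$, then $\pf{a,b}-\pf{c,d}$ is killed by $I$, so it is $0$ or $\tau$.
It is the class of a form of dimension $6$, while $\tau$ is anisotropic of dimension $8$. Hence it is $0$.
The converse is clear. Fact~\ref{fact:witt}(c) now identifies $D(a)$ with the radical of the symmetric bilinear form
$(b,c)\mapsto\pf{a,b,c}$, which gives the last assertion.

(b) By Fact~\ref{fact:witt}(c) we have $\ker q(a,b)=D\pf{a,b}$.
By Fact~\ref{fact:witt}(b), $u\in D\qf{1,-x}$ for some $-x\in D\qf{-a,-b,ab}$.
Comparing determinants, we get $\qf{-a,-b,ab}\cong\qf{-x,-y,xy}$ for some $y$.
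Thus $q(a,b)=q(x,y)$ and $x\in D(u)$.

(c) Apply Fact~\ref{fact:witt}(b) to $\pf{x,a}=\pf{x}\perp-a\pf{x}$.
The binary forms which occur are $\qf{c,-ac'}=c\,\pf{acc'}$ with $c,c'\in D(x)$.
\end{proof}

The next formula combines duality with the usual count of common quaternions (cf.\ \cite{FY,Fitz1}).

\begin{lem}\label{lem:median}
For all $a,c\in V$,
\[\dim D(a)+\dim D(c)+\dim D(a+c)=n+2\dim\bigl(D(a)\cap D(c)\bigr).\]
\end{lem}

\begin{proof}
Put $e=\dim(D(a)\cap D(c))$.
By Fact~\ref{fact:witt}(d) and Lemma~\ref{lem:dictionary}(a), the map $q(a,\cdot)$ sends $D(a+c)$ onto $S(a)\cap S(c)$,
and its kernel there is $D(a)\cap D(c)$. On the other hand $S(a)\cap S(c)=(D(a)+D(c))^\perp$. Therefore
\[\dim D(a+c)-e=n-\dim D(a)-\dim D(c)+e.\qedhere\]
\end{proof}

\subsection{Covering a hyperplane}\label{subsec:cover}

\begin{prop}\label{prop:cover}
Every element of $V^*$ has the form $q(a,b)$. Consequently, for every $u\in V$,
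\begin{equation}\label{eq:cover}
u^\perp=\bigcup_{x\in D(u)}S(x).
\end{equation}
\end{prop}

\begin{proof}
Put $\gamma(a)=|V:D(a)|^{-1/2}$. Lemma~\ref{lem:median} says that
\[|D(a)\cap D(c)|=2^n\,\gamma(a)\gamma(c)\gamma(a+c).\]
For $g\in V^*$ and $y\in V$ define the real numbers
\[\hat\gamma(g)=\sum_{a\in V}(-1)^{g(a)}\gamma(a),\qquad F_g(y)=\sum_{a\in D(y)}\frac{(-1)^{g(a)}}{\gamma(a)}.\]
Expanding the square, we find
\[\sum_{y\in V}F_g(y)^2=\sum_{a,c\in V}(-1)^{g(a+c)}\,\frac{|D(a)\cap D(c)|}{\gamma(a)\gamma(c)}=4^n\,\hat\gamma(g).\]
Now $\gamma(0)=1$, and for $a\neq0$ the number $1/\gamma(a)$ is a positive power of $\sqrt2$, by Lemma~\ref{lem:quotient}.
Hence $F_g(0)\equiv1$ modulo $\sqrt2$ in the ring $\Z[\sqrt2]$. In particular $F_g(0)\neq0$,
and so $\hat\gamma(g)>0$ for every $g$.

For any $f\in V^*$, orthogonality of characters now gives
\[0<\sum_{g\in V^*}\hat\gamma(g)\hat\gamma(g+f)=\sum_{a\in V}(-1)^{f(a)}|D(a)|
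=\sum_{y\in V}\ \sum_{a\in D(y)}(-1)^{f(a)}.\]
So $f$ vanishes on some $D(y)$, which means that $f\in S(y)$. This proves the first assertion.
The inclusion $\subseteq$ in \eqref{eq:cover} follows from it and Lemma~\ref{lem:dictionary}(b).
Conversely, if $x\in D(u)$ then $u\in D(x)$, so that $S(x)\subseteq u^\perp$.
\end{proof}

We measure the efficiency of the covering \eqref{eq:cover} by two numbers.

\begin{defi}
For $u\neq0$ let
\[w(u)=\sum_{x\in D(u)}\frac{2}{|D(x)|},\qquad s(u)=\frac{\#\{a\in V\mid D(a)\cap D(u)\neq0\}}{2^n}.\]
\end{defi}

Thus $w(u)$ is the average number of subspaces in \eqref{eq:cover} which contain a given element of $u^\perp$.
The mere existence of the covering gives $w(u)\geq1$. The following refinement is our main tool.

\begin{thm}\label{thm:key}
For every $u\neq0$ one has $w(u)\geq1+s(u)$.
\end{thm}

\begin{proof}
For $f\in u^\perp$ let $\Pi(f)=\{x\in D(u)\mid f\in S(x)\}$, which is non-empty by \eqref{eq:cover}.
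For $x\in D(u)$ and $f\in S(x)$ put
\[X_x(f)=\sum_{y\in\Pi(f)\smallsetminus\{x\}}\frac{|D(y)|}{|D(x)|}.\]
Then $1/(1+X_x(f))$ is $|D(x)|$ divided by $\sum_{y\in\Pi(f)}|D(y)|$.
For fixed $f$ these numbers add up to $1$ as $x$ runs over $\Pi(f)$. Hence
\begin{equation}\label{eq:shares}
2^{n-1}=\sum_{x\in D(u)}|S(x)|\cdot\Ex_{f\in S(x)}\frac1{1+X_x(f)}.
\end{equation}

Fix $x\in D(u)$. The sets $\ell_f=\{a\in V\mid q(x,a)=f\}$, for $f\in S(x)$, are the cosets of $D(x)$.
Let $\theta(f)$ be the proportion of $a\in\ell_f$ with $D(a)\cap D(u)\neq0$, so that $\Ex\,\theta=s(u)$.
Suppose that $a\in\ell_f$ and $0\neq z\in D(a)\cap D(u)$.
Then $y=x+z$ satisfies $q(y,a)=f$, so $y\in\Pi(f)\smallsetminus\{x\}$.
For a given $y$, the solutions $a$ of $q(x,a)=q(y,a)=f$ lie in one coset of $D(x)\cap D(y)$. Therefore
\[\theta(f)\leq\sum_{y\in\Pi(f)\smallsetminus\{x\}}\frac{|D(x)\cap D(y)|}{|D(x)|}.\]
Since $S(x)\cap S(y)=(D(x)+D(y))^\perp$, we have
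\[\frac{|D(x)\cap D(y)|}{|D(x)|}=\frac{|D(y)|}{|D(x)|}\cdot\frac{|S(x)\cap S(y)|}{|S(x)|}.\]
The last factor is the proportion of $f'\in S(x)$ with $y\in\Pi(f')$. It follows that
\[\theta(f)\leq\Ex_{f'\in S(x)}\sum_{\substack{y\in\Pi(f)\cap\Pi(f')\\ y\neq x}}\frac{|D(y)|}{|D(x)|}
\leq\Ex_{f'\in S(x)}\min\{X_x(f),X_x(f')\}.\]
By Lemma~\ref{lem:ineq}, each average in \eqref{eq:shares} is at most $1/(1+s(u))$.
As the numbers $|S(x)|$ add up to $2^{n-1}w(u)$, the theorem follows.
\end{proof}

\begin{example}
Let $R=W(K)[C_2]$ with $K$ a $p$-adic field, and let $u$ be a square class which does not come from $K$.
Then $D(u)=\{0,x\}$ and $D(x)=\{0,u\}$ for some $x\neq0$.
Hence $w(u)=1+2^{1-n}$ and $s(u)=2^{1-n}$, and equality holds in Theorem~\ref{thm:key}.
\end{example}

\subsection{Minimal elements}\label{subsec:minimal}
For the rest of this section we fix the notation
\begin{gather*}
k=\min_{a\in V}\dim D(a),\qquad j(a)=\dim D(a)-k,\qquad M=\{a\in V\mid j(a)=0\},\\
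\Delta=n-3k,\qquad\varepsilon=2^{-\Delta-2}.
\end{gather*}
By Lemma~\ref{lem:quotient}, $k\geq1$ and $0\notin M$. Lemma~\ref{lem:median} takes the form
\begin{equation}\label{eq:j}
j(a)+j(c)+j(a+c)=\Delta+2\dim\bigl(D(a)\cap D(c)\bigr).
\end{equation}
In socle degree three, Theorem~B is the following statement.

\begin{thm}\label{thm:three}
One has $k=1$ and $|M|\geq2^{n-1}$.
\end{thm}

Its proof occupies the remainder of the section.
A subset $A\subseteq V$ is \emph{sum-free} if $A\cap(A+A)=\emptyset$. Such a set contains at most half of any subspace.

\begin{lem}\label{lem:pairs}
The following hold.
\begin{enumerate}
\item[(a)] $\Delta\geq0$.
\item[(b)] If $y\neq0$ and $x,x'\in D(y)$, then $j(x)+j(x')+j(x+x')\geq\Delta+2$.
In particular, $M\cap D(y)$ is sum-free.
\item[(c)] Let $u\in M$ and $\lambda=|M\cap D(u)|/2^{k-1}$. Then $0<\lambda\leq1$ and
\[1<1+s(u)\leq w(u)\leq\lambda(1+\varepsilon)+(1-\lambda)\bigl(\tfrac12+2\varepsilon\bigr)\leq1+\lambda\varepsilon.\]
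\end{enumerate}
\end{lem}

\begin{proof}
For $u\in M$ we have
\begin{equation}\label{eq:w}
w(u)=2^{1-k}\sum_{x\in D(u)}2^{-j(x)}.
\end{equation}
As $j(0)>0$, this is less than $2$. So $s(u)<1$ by Theorem~\ref{thm:key}, and there is an $a$ with $D(a)\cap D(u)=0$.
Then \eqref{eq:j} gives $\Delta=j(a)+j(a+u)\geq0$, which is (a).
Part (b) follows from \eqref{eq:j} and (a), because $y\in D(x)\cap D(x')$.

For (c), note that $s(u)>0$, since $D(0)\cap D(u)\neq0$. Hence $w(u)>1$, and by \eqref{eq:w} there is some $x_0\in M\cap D(u)$.
Split $D(u)$ into the $2^{k-1}$ pairs $\{x,x+x_0\}$, and call $2^{-j(x)}+2^{-j(x+x_0)}$ the \emph{weight} of the pair.
By \eqref{eq:w}, $w(u)$ is the average weight, and by (b)
\begin{equation}\label{eq:pair}
j(x)+j(x+x_0)\geq\Delta+2.
\end{equation}
So a pair contains at most one element of $M$, and $\lambda$ is the proportion of pairs which contain one.
These have weight at most $1+\varepsilon$.
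In any other pair both values of $j$ are positive, and \eqref{eq:pair} bounds the weight by $\frac12+2\varepsilon\leq1$.
\end{proof}

\begin{prop}\label{prop:zero}
Theorem~\ref{thm:three} holds if $\Delta=0$.
\end{prop}

\begin{proof}
Let $Y=V\smallsetminus M$ and $\rho=|Y|/2^n$.
For $u\in M$, \eqref{eq:j} shows that $D(a)\cap D(u)\neq0$ exactly when $a\in Y\cup(Y+u)$.
Thus $\rho\leq s(u)\leq\frac14$ by Lemma~\ref{lem:pairs}(c), and
\[\sum_{u\in M}s(u)\geq\frac{2|M||Y|-|Y|^2}{2^n}=|Y|(2-3\rho).\]
On the other hand, $M\cap D(x)$ is sum-free for $x\neq0$, so
\[\sum_{u\in M}w(u)=\sum_{x\in V}\frac{2\,|M\cap D(x)|}{|D(x)|}\leq(2^n-1)+2(1-\rho).\]
Summing Theorem~\ref{thm:key} over $M$ gives $|Y|(1-3\rho)\leq1-2\rho<1$, whence $|Y|\leq3$.

Suppose $k\geq2$. For $u\in M$, at least half of $D(u)$ lies in $Y$, so $u\in D(y)$ for some non-zero $y\in Y$.
There are at most two non-zero $y\in Y$, and each has $|D(y)|\leq2^{n-2}$ by Lemma~\ref{lem:quotient}.
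This contradicts $|M|\geq\frac34\cdot2^n$. Hence $k=1$.
\end{proof}

\subsection{Minimal elements are rigid}\label{subsec:rigid}
We may now assume that $\Delta\geq1$, so that $\varepsilon\leq\frac18$.
We show first that $M$ is large, and then that it is the complement of a hyperplane.

\begin{lem}\label{lem:dense}
One has $|M|\geq\frac38\cdot2^n$.
\end{lem}

\begin{proof}
For any $u\in M$, Lemma~\ref{lem:pairs}(c) gives $1<\frac98\lambda+\frac34(1-\lambda)$, so $\lambda>\frac23$.
The sum-free set $M\cap D(u)$ therefore contains more than a quarter of $D(u)$, and cannot lie in a proper subspace of it. Thus
\begin{equation}\label{eq:span}
M\cap D(u)\text{ spans }D(u)\qquad\text{for every }u\in M.
\end{equation}

Fix $u\in M$. For $f\in u^\perp$ let $N(f)\geq1$ be the number of $x\in D(u)$ with $f\in S(x)$. Then
\[\sum_{f\in u^\perp}(N(f)-1)=2^{n-1}(w(u)-1)\leq2^{n-1}\lambda\varepsilon .\]
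There are $2^{n-1}\lambda$ couples $(x,f)$ with $x\in M\cap D(u)$ and $f\in S(x)$.
Since $N\leq2(N-1)$ for $N\geq2$, the proportion of them with $N(f)\geq2$ is at most $2\varepsilon\leq\frac14$.
So we can fix $x\in M\cap D(u)$ such that $N(f)=1$ for at least three quarters of the $f\in S(x)$.
It suffices to show that, for each such $f$, half of the coset $\ell=\{a\mid q(x,a)=f\}$ of $D(x)$ lies in $M$.
Note that $f\neq0$, because $N(0)=2^k$.

If $a\in\ell$ and $z\in D(a)\cap D(u)$, then $f\in S(x+z)$, so $z=0$.
By \eqref{eq:j} we get $j(a)+j(a+u)=\Delta$ for all $a\in\ell$.
As $u\in D(x)$, we have $\ell+u=\ell$, and so the average of $j$ on $\ell$ is $\Delta/2$.
Now let $v\in M\cap D(x)$. Then $\ell+v=\ell$, and $j(a)+j(a+v)\geq\Delta$ for all $a$ by \eqref{eq:j}.
Comparing averages, we see that equality holds for all $a\in\ell$.
By \eqref{eq:span}, applied to $x$, there is thus an integer $\alpha$ with $0\leq\alpha\leq\Delta-\alpha$
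such that $j$ equals $\alpha$ on one half of $\ell$ and $\Delta-\alpha$ on the other.

By Lemma~\ref{lem:dictionary}(c), the hyperplane $\ker f$ is the union of the subspaces $D(x)+D(a)$ with $a\in\ell$.
They all contain $0$, and $|\ell|\geq2$. Hence
\[2^{n-1}<\sum_{a\in\ell}2^{2k+j(a)}=2^{3k-1}\bigl(2^\alpha+2^{\Delta-\alpha}\bigr).\]
In other words $2^\alpha\cdot2^{\Delta-\alpha}<2^\alpha+2^{\Delta-\alpha}$, which forces $\alpha=0$.
\end{proof}

We shall use Kneser's theorem \cite[Thm.~5.5]{TV}: if $A$ is a non-empty subset of a finite abelian group and $H$ is the stabilizer of $A+A$,
then $|A+A|\geq2|A+H|-|H|$. Its use on large sum-free sets, as in the first step below, is classical.

\begin{prop}\label{prop:hyperplane}
There is $\eta\in V^*$ such that $M=\{a\in V\mid\eta(a)=1\}$.
\end{prop}

\begin{proof}
Since $\Delta>0$, the set $M$ is sum-free by \eqref{eq:j}.
Let $H$ be the stabilizer of $M+M$, let $h=|V:H|$, and let $r$ be the size of the image of $M$ in $V/H$.
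The set $M+M$ is a union of cosets of $H$, so it is disjoint from $M+H$. Thus the image of $M$ is sum-free,
and Kneser's theorem gives $3r-1\leq h$. By Lemma~\ref{lem:dense} we have $r\geq3h/8$. Hence $h\leq8$ and $r\leq3$.
A sum-free set of at most three vectors over $\F_2$ is linearly independent.
So there is $\eta\in V^*$ which takes the value $1$ on $M$.

Put $V_0=\ker\eta$ and $\mu=|M|/2^{n-1}\geq\frac34$. We have to show that $\mu=1$. For $z\in V_0$,
\begin{equation}\label{eq:meet}
|M\cap(M+z)|\geq(2\mu-1)2^{n-1}>0 .
\end{equation}
So $z$ is a sum of two elements of $M$, and $j(z)\geq\Delta$ by \eqref{eq:j}. Let
\[Y=\{z\in V_0\mid j(z)>\Delta\},\qquad\rho=|Y|/2^{n-1}.\]
Let $u\in M$ and $z\in V_0$. By \eqref{eq:j}, the space $D(z)\cap D(u)=D(z+u)\cap D(u)$ is zero if and only if
$z\notin Y$ and $z+u\in M$. Hence
\[1-s(u)=2^{1-n}\,\#\{z\in V_0\smallsetminus Y\mid z+u\in M\}.\]
In particular $\rho\leq s(u)\leq\frac18$. Summing over $u$ and using \eqref{eq:meet}, we obtain
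\[\sum_{u\in M}(1-s(u))=2^{1-n}\Bigl(|M|^2-\sum_{z\in Y}|M\cap(M+z)|\Bigr)\leq2^{n-1}\bigl(\mu^2-\rho(2\mu-1)\bigr),\]
that is,
\begin{equation}\label{eq:lower}
\sum_{u\in M}s(u)\geq2^{n-1}\bigl(\mu-\mu^2+\rho(2\mu-1)\bigr).
\end{equation}

For an upper bound, split $D(u)$ into pairs as in the proof of Lemma~\ref{lem:pairs}.
As $\eta(x_0)=1$, each pair consists of some $y\in V_0$ and some $x\notin V_0$.
If $y\notin Y$, then $j(y)=\Delta\geq1$ and $j(x)\geq2$ by \eqref{eq:pair}, so the weight is less than $1$.
If $y\in Y$, the weight is at most $1+2^{-j(y)}$. By Theorem~\ref{thm:key},
\[s(u)\leq w(u)-1\leq\sum_{y\in Y\cap D(u)}\frac2{|D(y)|}.\]
Since $M$ is sum-free, this gives
\begin{equation}\label{eq:upper}
\sum_{u\in M}s(u)\leq\sum_{y\in Y}\frac{2\,|M\cap D(y)|}{|D(y)|}\leq|Y|=2^{n-1}\rho.
\end{equation}
From \eqref{eq:lower} and \eqref{eq:upper} we get $\mu(1-\mu)\leq2\rho(1-\mu)$. As $\mu>2\rho$, it follows that $\mu=1$.
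\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Propositions~\ref{prop:zero} and~\ref{prop:hyperplane} we may assume that $M$ is the complement of the hyperplane $\ker\eta$,
and it remains to prove that $k=1$.
If a subspace meets $M$, then exactly half of each of its cosets lies in $M$.
By Lemma~\ref{lem:pairs}(c) this applies to $D(x)$ for every $x\in M$.
For $f\in V^*$ let $P(f)=\{x\in M\mid f\in S(x)\}$. We claim that
\begin{equation}\label{eq:claim}
|P(f)|\geq2^{n-1-k}\qquad\text{for all }f\notin\{0,\eta\}.
\end{equation}

\medskip
\emph{Case 1: there is no $y\notin M$ such that $f\in S(y)$ and $D(y)$ meets $M$.}
By \eqref{eq:cover}, each of the $2^{n-2}$ elements of $M\cap\ker f$ lies in $D(x)$ for some $x$ with $f\in S(x)$.
By assumption $x\in M$. Hence $2^{n-2}\leq2^{k-1}|P(f)|$, as claimed.

\medskip
\emph{Case 2: there is such a $y$.}
Choose $u\in M\cap D(y)$ and $x_0\in M\cap D(u)$. Then $y,x_0\in D(u)$ and $y+x_0\in M$,
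so $j(y)\geq\Delta+2$ by Lemma~\ref{lem:pairs}(b).
We count the couples $(a,x)\in M\times M$ with
\[q(y,a)=q(x,a)=f.\]
The element $a$ runs over half of a coset of $D(y)$, and for each $a$ the element $x$ runs over half of $y+D(a)$.
So there are $2^{2k-2+j(y)}$ couples.
Each $x$ which occurs lies in $P(f)$, and it occurs at most $|D(x)\cap D(y)|$ times.
As $x$ and $x+y$ lie in $M$, \eqref{eq:j} gives $|D(x)\cap D(y)|=2^{(j(y)-\Delta)/2}$. Therefore
\[|P(f)|\geq2^{2k-2+(j(y)+\Delta)/2}\geq2^{2k-1+\Delta}=2^{n-1-k}.\]

\medskip
This proves \eqref{eq:claim}. Since $P(0)=M$, we obtain
\[2^{n-1}\cdot2^{n-k}=\sum_{x\in M}|S(x)|=\sum_{f\in V^*}|P(f)|\geq2^{n-1}+(2^n-2)\,2^{n-1-k}.\]
This simplifies to $2^{n-k}\geq2^{n-1}$. Hence $k=1$.
\end{proof}

\section{Classification of Gorenstein Witt rings}\label{sec:class}

\subsection{Proof of Theorems A and B}\label{subsec:proof}
We return to multiplicative notation for $G$.
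The reduction to socle degree three by means of the quotients $R_a$ is due to Fitzgerald \cite{Fitz1}.
We give a short proof of the version that we need.

\begin{proof}[Proof of Theorem B]
We use induction on the socle degree $\sigma$. The case $\sigma=3$ is Theorem~\ref{thm:three}, so let $\sigma\geq4$.
Choose $a\neq1$ for which $d=|D(a)|$ is minimal.
By Lemma~\ref{lem:quotient}, $d\geq2$ and $R_a$ is Gorenstein of socle degree $\sigma-1$.
By Fact~\ref{fact:witt}(c), the group of elements represented by $\pf{c}$ in $R_a$ is $D\pf{a,c}/D(a)$.
So, by induction, at least half of the $c\in G$ satisfy
\begin{equation}\label{eq:2d}
|D\pf{a,c}|=2d.
\end{equation}
Such a $c$ does not lie in $D(a)$, for otherwise $D\pf{a,c}=G$ would have order at least $8d$.
So $c\neq1$, and the image of $a$ in $G/D(c)$ is non-trivial.
Lemma~\ref{lem:quotient}, applied to $R_c$, shows that $D(c)$ is a proper subgroup of $D\pf{a,c}$.
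By minimality of $d$ we get $|D(c)|=d$.
Thus $D(a)$ and $D(c)$ both have index two in $D\pf{a,c}$, and $|D(a)\cap D(c)|\geq d/2$.

For $y\neq1$ we have $|G:D(y)|\geq8$, again by Lemma~\ref{lem:quotient}. Therefore
\[|G|\Bigl(\frac d4+\frac12\Bigr)\leq\sum_{c\in G}|D(a)\cap D(c)|=\sum_{y\in D(a)}|D(y)|\leq|G|\Bigl(1+\frac{d-1}8\Bigr).\]
This gives $d\leq3$, so $d=2$. Hence every $c$ satisfying \eqref{eq:2d} is rigid.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $R_0$ be a Witt ring of dimension zero, and let $C_2=\{1,t\}$.
The socle of $R_0[C_2]$ is $1+t$ times the socle of $R_0$. So $R_0[C_2]$ is Gorenstein if and only if $R_0$ is.
If $K$ is $\C$, a finite field or a finite extension of $\Q_2$, then the socle of $W(K)$ consists of $0$ and the unique anisotropic form
of dimension $1$, $2$ or $4$, respectively \cite[Chs.~II and~VI]{Lam}. Thus all the rings $W(K)[E]$ are Gorenstein.

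Conversely, let $R$ be Gorenstein of socle degree $\sigma$. We argue by induction on $|G|$.
If $\sigma=0$, then $R=\F_2=W(\C)$. If $\sigma=1$, then $|G|=|I|=2$, and $R$ is $W(\F_3)$ or $W(\F_5)$.
If $\sigma=2$, then Lemma~\ref{lem:quotient} shows that Fact~\ref{fact:witt}(g) applies.

Let $\sigma\geq3$. Then $|G|\geq8$, so Theorem~B provides a rigid element $c\neq\pm1$. Thus $D(c)=\{1,-c\}$,
and $\ann\pf{c}=\pf{-c}R$ by Fact~\ref{fact:witt}(e).
In an Artinian Gorenstein ring every ideal equals its double annihilator, so $\ann\pf{-c}=\pf{c}R$.
Reducing modulo $I^2$, we get $D(-c)=\{1,c\}$.
By Fact~\ref{fact:witt}(f), $R\cong R_0[C_2]$. Here $R_0$ is Gorenstein of dimension zero, and the induction hypothesis applies to it.
\end{proof}

\subsection{Realization by fields and Poincar\'e duality}\label{subsec:cons}
Fitzgerald \cite{Fitz1} proved that the Gorenstein Witt rings of dimension one are the rings $\Z[E]=W(\R)[E]$,
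with $E$ a finite elementary abelian $2$-group.
By Springer's theorem, $W(F((t)))\cong W(F)[C_2]$ \cite[Ch.~VI]{Lam}.
Together with Theorem~A this yields the complete list.

\begin{cor}\label{cor:all}
A Witt ring is Gorenstein if and only if it is isomorphic to
\[W\bigl(K((t_1))\cdots((t_m))\bigr)\]
for some $m\geq0$, where $K$ is $\C$, $\R$, a finite field, or a finite extension of $\Q_2$.
In particular, every Gorenstein Witt ring is of elementary type and is realized by a field.
\end{cor}

The next two properties are open for general abstract Witt rings (see \cite[\S\S2--3]{LS}).
They hold for the fields in Corollary~\ref{cor:all} \cite[Chs.~X and~XI]{Lam}.

\begin{cor}
Let $R$ be a Gorenstein Witt ring. Then $R$ has level $1$, $2$, $4$ or $\infty$.
Moreover, for every $r$, a non-zero anisotropic form whose class lies in $I^r$ has dimension at least $2^r$.
\end{cor}

Finally, the Gorenstein condition can be read off from the graded ring $\gr R=\bigoplus_{r\geq0}I^r/I^{r+1}$,
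which plays the role of Galois cohomology in the abstract theory.
We say that $\gr R$ satisfies \emph{Poincar\'e duality} if, for some $\sigma$, it vanishes above degree $\sigma$,
has $\gr^\sigma R\cong\F_2$, and all the pairings $\gr^rR\times\gr^{\sigma-r}R\to\gr^\sigma R$ are perfect.

\begin{cor}
For a Witt ring $R$ of dimension zero the following are equivalent:
\begin{enumerate}
\item[(a)] $\gr R$ satisfies Poincar\'e duality;
\item[(b)] up to isometry, exactly one anisotropic form represents all of $G$;
\item[(c)] $R\cong W(K)[E]$, with $K$ and $E$ as in Theorem~A.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\varphi$ be an anisotropic form whose class is a non-zero element of $\ann(I)$.
Its initial form in $\gr R$ is killed by $\gr^1R$, so under (a) the class of $\varphi$ is the non-zero element of $I^\sigma$.
Also $c\varphi\cong\varphi$ for all $c\in G$, so $\varphi$ represents all of $G$, and under (b) it is again uniquely determined.
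In both cases $R$ is Gorenstein, and Theorem~A gives (c).

Conversely, (a) and (b) hold for $W(K)$, and they pass from $R_0$ to $R_0[C_2]$.
Indeed, $\gr R_0[C_2]$ is the quotient of $(\gr R_0)[T]$ by a monic homogeneous quadratic polynomial, and this preserves Poincar\'e duality.
By Springer's theorem, $\varphi_0\perp t\varphi_1$ is anisotropic and represents every square class
if and only if both $\varphi_0$ and $\varphi_1$ have these properties over $R_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM}
A.~B. Carson and M.~Marshall, \emph{Decomposition of Witt rings},
Canad. J. Math. \textbf{34} (1982), 1276--1302.

\bibitem{Fitz1}
R.~W. Fitzgerald, \emph{Gorenstein Witt rings},
Canad. J. Math. \textbf{40} (1988), 1186--1202.

\bibitem{Fitz2}
R.~W. Fitzgerald, \emph{Gorenstein Witt rings II},
Canad. J. Math. \textbf{49} (1997), 499--519.

\bibitem{FY}
R.~W. Fitzgerald and J.~L. Yucas, \emph{Combinatorial techniques and abstract Witt rings I},
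J. Algebra \textbf{114} (1988), 40--52.

\bibitem{JW}
B.~Jacob and R.~Ware, \emph{A recursive description of the maximal pro-$2$ Galois group via Witt rings},
Math. Z. \textbf{200} (1989), 379--396.

\bibitem{KR}
J.~L. Kleinstein and A.~Rosenberg, \emph{Succinct and representational Witt rings},
Pacific J. Math. \textbf{86} (1980), 99--137.

\bibitem{Lam}
T.~Y. Lam, \emph{Introduction to quadratic forms over fields},
Graduate Studies in Mathematics, vol.~67, Amer. Math. Soc., 2005.

\bibitem{LS}
N.~Lorenz and A.~Sch\"onert, \emph{Normal quaternionic matrices and finitely generated Witt rings},
preprint, arXiv:2505.14485.

\bibitem{orderings}
M.~Marshall, \emph{Classification of finite spaces of orderings},
Canad. J. Math. \textbf{31} (1979), 320--330.

\bibitem{Marshall}
M.~Marshall, \emph{Abstract Witt rings},
Queen's Papers in Pure and Applied Mathematics, vol.~57, Queen's University, Kingston, 1980.

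\bibitem{survey}
M.~Marshall, \emph{The elementary type conjecture in quadratic form theory},
Contemp. Math. \textbf{344} (2004), 275--293.

\bibitem{Pst}
P.~Pstr\k{a}gowski, \emph{The Elementary Type Conjecture is true},
preprint, arXiv:2612.34634.

\bibitem{TV}
T.~Tao and V.~Vu, \emph{Additive combinatorics},
Cambridge Studies in Advanced Mathematics, vol.~105, Cambridge Univ. Press, 2006.

\end{thebibliography}

\end{document}
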